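\documentclass[10pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\def\phi{\varphi}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gind}{\operatorname{ind}_{\rm geom}}

\begin{document}

\title{A short proof of the Kapovich--Pfaff theorem on the train track directed random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapovich and Pfaff introduced a random walk on $\Out(F_r)$, $r\ge 3$, whose steps are elementary Nielsen automorphisms. They proved that a long cyclically admissible trajectory typically gives an ageometric fully irreducible with index $\frac32-r$, complete ideal Whitehead graph and a single axis in Outer space. We give a short proof of their theorem, uniform in the rank. Periodic Nielsen paths are excluded by a parity argument involving four Nielsen automorphisms. The complete graph comes from the pigeonhole principle, and full irreducibility from counting edges in a covering space.
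\end{abstract}

\maketitle

\section{Introduction}

An outer automorphism of the free group $F_r$ is \emph{fully irreducible} if no nontrivial proper free factor has a periodic conjugacy class. By a theorem of Bestvina and Handel~\cite{BH92}, a fully irreducible either comes from a surface homeomorphism or is \emph{atoroidal}, meaning that no nontrivial element has a periodic conjugacy class. In the second case it is called \emph{nongeometric}.

Results of Rivin~\cite{Riv08}, Calegari--Maher~\cite{CM15} and Sisto~\cite{Sis18} show that a simple random walk on $\Out(F_r)$ typically produces fully irreducibles. Kapovich and Pfaff~\cite{KP15} constructed a different walk, for which they also determined the index, the ideal Whitehead graph and the axis bundle. The ideal Whitehead graph for simple random walks was studied later in~\cite{KMPT22}. Our purpose is to give a simpler proof of the main theorem of~\cite{KP15}.

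We first recall the walk. Fix $r\ge 3$ and a free basis $A=\{a_1,\dots,a_r\}$ of $F_r$, identify $F_r$ with the fundamental group of the rose $R_r$, and write $\bar w$ for $w^{-1}$. Given $x,y\in A^{\pm1}$ with $y\ne x^{\pm1}$, the \emph{elementary Nielsen automorphism} $[x\mapsto yx]$ sends $x$ to $yx$ and fixes the letters other than $x^{\pm1}$. These automorphisms form a set $S$ of size $4r(r-1)$. The pair $([x\mapsto yx],[x'\mapsto y'x'])$ is \emph{admissible} if
\[
x\in\{x',y'\}\qquad\text{and}\qquad \{x',y'\}\ne\{x,\bar y\}. \tag{$\dag$}
\]
A sequence $\theta_1,\dots,\theta_n$ in $S$ is \emph{admissible} if all its consecutive pairs are, and \emph{cyclically admissible} if in addition $(\theta_n,\theta_1)$ is admissible. The walk $\mathcal W$ picks $\theta_1$ uniformly in $S$, and then picks each $\theta_{n+1}$ uniformly among the elements making $(\theta_n,\theta_{n+1})$ admissible. Its position at time $n$ is $\phi_n=\theta_n\circ\dots\circ\theta_1\in\Out(F_r)$.

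\begin{df}[Property $(\mathcal G)$]
An element $\phi\in\Out(F_r)$ has \emph{property $(\mathcal G)$} if:
\begin{enumerate}
\item it is fully irreducible and ageometric;
\item its index list is $\{\frac32-r\}$, so that $i(\phi)=\frac32-r$ and $\gind(T_\phi)=2r-3$;
\item it has a train track representative on $R_r$ with exactly one nondegenerate illegal turn and no periodic Nielsen paths;
\item its ideal Whitehead graph is complete, with $2r-1$ vertices;
\item its axis bundle in $CV_r$ is a single axis.
\end{enumerate}
\end{df}

\begin{theor}[Kapovich--Pfaff~\cite{KP15}]\label{T:A}
Let $r\ge3$ and let $\theta_1,\theta_2,\dots$ be a random trajectory of $\mathcal W$. Denote by $E_n$ the event that $\theta_1,\dots,\theta_n$ is cyclically admissible, and by $B_n$ the event that $\phi_n$ has property $(\mathcal G)$. Then:
\begin{enumerate}
\item $\lim_{n\to\infty}\Pr(B_n\mid E_n)=1$.
\item $\lim_{n\to\infty}\Pr(E_n)=\frac{2r-3}{2r(r-1)}$ and $\liminf_{n\to\infty}\Pr(B_n)\ge\frac{2r-3}{2r(r-1)}>0$.
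\item Almost surely there is an $N$ such that $B_n$ occurs for every $n\ge N$ for which $E_n$ occurs.
\end{enumerate}
\end{theor}

We keep the outline of~\cite{KP15}. Almost every trajectory contains every admissible block, so it is enough to find blocks whose presence forces property $(\mathcal G)$. The difficulty lies in finding them. The original proof imports Pfaff's realization of the complete graph~\cite{Pfa15}, which is built with lamination train track structures, construction paths and switch sequences. It excludes Nielsen paths by a six-term sequence from~\cite{Pfa15} when $r\ge4$, and by a case analysis of an eight-term sequence when $r=3$. It then applies the full irreducibility criterion of~\cite{Pfa15}.

We replace these ingredients by three direct arguments.
\begin{itemize}
\item A suitable twist $a_i\mapsto w_ia_i$ creates all turns between periodic directions, except possibly those containing one particular direction. Three consecutive twists have three different exceptional directions, and a turn has only two (Proposition~\ref{P:complete}).
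\item Under $a\mapsto bba$, $b\mapsto cb$, $c\mapsto c$, the two sides of the illegal turn begin with $cb^{\rm odd}$ and $cb^{\rm even}$. They therefore separate at a turn containing $b$, and the next Nielsen automorphism can be chosen to make every such turn legal (Proposition~\ref{P:parity}).
\item A finite invariant subgraph of a covering of $R_r$ has equally many edges of each label, and this forces it to be the whole covering (Proposition~\ref{P:index}).
\end{itemize}
The only results on $\Out(F_r)$ that we quote are the Handel--Mosher description of the ideal Whitehead graph and index, and the Mosher--Pfaff lone axis criterion. Both are stated in Section~\ref{S:prelim}. They enter at the last step, exactly as they do in~\cite{KP15}.

Apart from~\cite{KP15,Pfa15}, the closest earlier work is that of Coulbois and Lustig. Proposition~\ref{P:parity} says that our maps are \emph{legalizing} in the sense of~\cite{CL15a}, and the idea of excluding Nielsen paths in this way is theirs. In~\cite[Section 5]{CL15b} they treat a single illegal turn with a longer explicit map, checked by cases. Twists $x\mapsto wx$ are used to create prescribed turns in~\cite{Pfa15} and~\cite[Section 4]{CL15b}, and words with many two-letter subwords serve a similar purpose in~\cite{KP18}. Lemma~\ref{L:step} is a one-step form of the inductions in~\cite[Section 3]{KP15}. Proposition~\ref{P:index} is modelled on~\cite[Proposition 2.4]{BFH97}, and takes the place of the irreducibility criteria of~\cite{JL08,Pfa15,Kap14}.

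\section{Preliminaries}\label{S:prelim}

\subsection{Words, turns and train track maps}

We identify the \emph{letters} $A^{\pm1}$ with the directions at the vertex of $R_r$, and words, reduced or not, with edge-paths. A general \emph{path} may begin or end inside an edge. We write $[\rho]$ for the reduced form of a word or path $\rho$. A \emph{turn} is an unordered pair of letters $\{d,d'\}$, called \emph{degenerate} if $d=d'$. A word \emph{takes} this turn if it has $\bar d\,d'$ or its inverse as a subword, and similarly for paths.

A \emph{substitution} $g$ assigns a nonempty word $g(d)$ to each letter $d$, with $g(\bar d)=\overline{g(d)}$. Substitutions are applied to words, and composed, \emph{without cancellation}. Let $Dg(d)$ be the first letter of $g(d)$. We will use the following evident rule.
\begin{itemize}
\item[$(\ast)$] The turns taken by $g(w)$ are the turns taken by the images of the letters of $w$, together with the $Dg$-images of the turns taken by $w$.
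\end{itemize}
We write $M(g)>0$ if each $g(a_i)$ contains $a_j$ or $\bar a_j$ for every $j$. We also regard $g$ as a map $R_r\to R_r$ which runs through $g(d)$ at constant speed on each edge $d$, all edges having length one.

Suppose that $g$ induces an automorphism of $F_r$. It is a \emph{train track map} if $g^k(d)$ is reduced for all letters $d$ and all $k\ge1$. A turn is then \emph{illegal} if some power of $Dg$ makes it degenerate, and a path is \emph{legal} if it takes no illegal turn. Legal paths are reduced and have legal images. A \emph{periodic Nielsen path} is a nontrivial reduced path $\rho$ with $[g^k(\rho)]=\rho$ for some $k\ge1$.

\subsection{Ideal Whitehead graphs, the index and the axis bundle}

Let $g\colon R_r\to R_r$ be a train track map. The \emph{limited Whitehead graph} $Wh_L(g)$ has the letters as vertices and the turns taken by the words $g(d)$ as edges. The \emph{stable Whitehead graph} $\mathcal{SW}(g)$ has the $Dg$-periodic directions as vertices, two of them being joined when their turn is taken by some $g^k(d)$.

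To a nongeometric fully irreducible $\phi$, Handel and Mosher~\cite{HM11} associate a finite graph $\mathcal{IW}(\phi)$, the \emph{ideal Whitehead graph}. If its components have $k_1,\dots,k_l$ vertices, then the numbers $1-k_j/2$ form the \emph{index list} of $\phi$, and their sum is the \emph{rotationless index} $i(\phi)$. The \emph{geometric index} $\gind(T_\phi)$ of the attracting tree is the sum of $\deg(p)-2$ over the orbits of branch points $p$. One calls $\phi$ \emph{ageometric} if $\gind(T_\phi)<2r-2$. The \emph{axis bundle} of $\phi$ is the closure of the set of points of Outer space $CV_r$ carrying an affine train track representative of a positive power of $\phi$.

\begin{prop}[{\cite[Chapter 3]{HM11}}]\label{P:HM}
Let $\phi\in\Out(F_r)$ be a nongeometric fully irreducible. Then $\gind(T_\phi)=-2i(\phi)$. If $\phi$ is represented by a train track map $g\colon R_r\to R_r$ with no periodic Nielsen paths and at least three periodic directions, then $\mathcal{IW}(\phi)\cong\mathcal{SW}(g)$.
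\end{prop}

\begin{thm}[\cite{MP16}]\label{T:MP}
Let $\phi\in\Out(F_r)$ be an ageometric fully irreducible. If $i(\phi)=\frac32-r$ and no component of $\mathcal{IW}(\phi)$ has a cut vertex, then the axis bundle of $\phi$ is a single axis.
\end{thm}

\section{Admissible compositions and their Whitehead graphs}

\subsection{The train track property}

We view $\theta=[x\mapsto yx]\in S$ as a substitution. Then $D\theta$ sends $x$ to $y$ and fixes all other letters. Thus its image omits $x$, and $\{x,y\}$ is the only nondegenerate turn that it makes degenerate. Call a word \emph{$\theta$-legal} if it is reduced and does not take $\{x,y\}$.

\begin{lem}\label{L:step}
Let $\theta=[x\mapsto yx]$ and $\theta'=[x'\mapsto y'x']$, and suppose that $(\theta,\theta')$ is admissible. Then:
\begin{enumerate}
\item $\theta$ sends $\theta$-legal words to $\theta'$-legal words;
\item $D\theta'$ maps $A^{\pm1}\setminus\{x\}$ bijectively onto $A^{\pm1}\setminus\{x'\}$.
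\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be $\theta$-legal. By $(\ast)$, each turn of $\theta(w)$ is nondegenerate, and either equals $\{x,\bar y\}$ or does not contain $x$. By $(\dag)$, it differs from $\{x',y'\}$. This proves (1). Part (2) holds because $D\theta'$ omits $x'$ and identifies only $x'$ and $y'$, one of which is $x$.
\end{proof}

\begin{conv}
Until the end of Section~\ref{S:NP} we fix a cyclically admissible sequence $\mathfrak t=\theta_1,\dots,\theta_n$, where $\theta_i=[x_i\mapsto y_ix_i]$. We denote by $g$ the substitution $\theta_n\circ\dots\circ\theta_1$, by $\Phi\in\Aut(F_r)$ the automorphism it induces, and by $\phi$ the outer class of $\Phi$. Put $\mathcal P=A^{\pm1}\setminus\{x_n\}$. We say that $\mathfrak t$ \emph{contains} a sequence if the latter occurs as a block of consecutive terms.
\end{conv}

\begin{cor}\label{C:tt}
The map $g$ is a train track map. Its only nondegenerate illegal turn is $\{x_1,y_1\}$, and its set of periodic directions is $\mathcal P$.
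\end{cor}

\begin{proof}
Applying Lemma~\ref{L:step}(1) around the cycle, we see that $g$ sends $\theta_1$-legal words to $\theta_1$-legal words. All iterated images of such words are therefore reduced. For words of length one, this says that $g$ is a train track map. For words of length two, it says that every nondegenerate turn other than $\{x_1,y_1\}$ is legal. The turn $\{x_1,y_1\}$ is collapsed by $D\theta_1$. Finally, the image of $Dg$ omits $x_n$, and $Dg$ permutes $\mathcal P$ by Lemma~\ref{L:step}(2).
\end{proof}

\subsection{The complete graph}

Put $a_0=a_r$. For $1\le i\le r$, choose a reduced word $w_i$ in the letters $A^{\pm1}\setminus\{a_i,\bar a_i\}$ which begins and ends with $a_{i-1}$ and contains every reduced two-letter word in these letters. To obtain one, list the required pieces and put a buffer letter between consecutive pieces. At most two of the $2r-2\ge4$ possible buffers cause cancellation.

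If $w_i=z_1\cdots z_m$, then the sequence
\[
\mathfrak s_i=[a_i\mapsto z_1a_i],\ \dots,\ [a_i\mapsto z_ma_i]
\]
is admissible. Its composition is the twist $\tau_i$ which sends $a_i$ to $w_ia_i$ and fixes the rest of $A$. The concatenation $\mathfrak s=\mathfrak s_1,\dots,\mathfrak s_r$ is also admissible, since the pairs $([a_i\mapsto a_{i-1}a_i],[a_{i+1}\mapsto a_ia_{i+1}])$ satisfy $(\dag)$.

\begin{prop}\label{P:complete}
Suppose that $\mathfrak t$ contains $\mathfrak s$. Then $M(g)>0$, and $Wh_L(g)$ is a connected graph containing the complete graph on $\mathcal P$.
\end{prop}

\begin{proof}
Fix an occurrence of $\mathfrak s$, and let $f_i$ be the composition of the terms of $\mathfrak t$ that come after $\mathfrak s_i$. For every $\theta\in S$ and every letter $d$, the word $\theta(d)$ contains $d$. Hence $g(a_i)$ has $f_i(w_ia_i)$ as a subword, and this subword contains all of $a_1,\dots,a_r$. Thus $M(g)>0$.

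By Lemma~\ref{L:step}(2), $Df_i$ maps $A^{\pm1}\setminus\{a_i\}$ bijectively onto $\mathcal P$. The word $w_i$ takes all nondegenerate turns in $A^{\pm1}\setminus\{a_i,\bar a_i\}$. So, by $(\ast)$, the word $g(a_i)$ takes all nondegenerate turns in $\mathcal P$ that avoid the direction $d_i=Df_i(\bar a_i)$. Every $D\tau_j$ fixes $\bar a_i$, so $d_i=Df_r(\bar a_i)$. Therefore $d_1,d_2,d_3$ are distinct, and every turn avoids one of them. This gives the complete graph on $\mathcal P$.

The remaining vertex $x_n$ is joined to $\bar y_n\in\mathcal P$, because $g(x_n)$ contains $\theta_n(x_n)=y_nx_n$.
\end{proof}

\section{Periodic Nielsen paths and full irreducibility}\label{S:NP}

\subsection{A prevention sequence of length four}

Write $a,b,c$ for $a_1,a_2,a_3$, and consider the admissible sequence
\[
\mathfrak p=[b\mapsto cb],\ [a\mapsto ba],\ [a\mapsto ba],\ [a\mapsto ca].
\]

\begin{prop}\label{P:parity}
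Suppose that $\mathfrak t$ contains $\mathfrak p$. If $u$ and $v$ are legal words, then $[g(\bar uv)]$ is legal.
\end{prop}

\begin{proof}
Let $\theta$ and $\theta'$ be the first and last terms of $\mathfrak p$, and let $h$ be the composition of its first three terms. Thus
\[
h(a)=bba,\qquad h(b)=cb,
\]
and $h$ fixes the rest of $A$. The occurrence of $\mathfrak p$ gives a factorization $g=g''\circ h\circ g'$. By Lemma~\ref{L:step}(1) and Corollary~\ref{C:tt}, the factors act on words as follows:
\[
\text{legal}\ \xrightarrow{\ g'\ }\ \theta\text{-legal}\ \xrightarrow{\ h\ }\ \theta'\text{-legal}\ \xrightarrow{\ g''\ }\ \text{legal}.
\]
So it suffices to show that $[h(\bar uv)]$ is $\theta'$-legal whenever $u$ and $v$ are $\theta$-legal.

Delete the longest common prefix of $u$ and $v$. If $\bar uv$ is now $\theta$-legal, we are done. Otherwise, after possibly interchanging the two words, $u=bu'$ and $v=cv'$. Then
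\[
h(u)=c\,b\,h(u')\qquad\text{and}\qquad h(v)=c\,h(v').
\]
A word $h(w)$ begins with exactly two letters $b$ if $w$ begins with $a$, and with none otherwise. Hence the run of $b$'s after the initial $c$ has odd length in $h(u)$ and even length in $h(v)$.

It follows that, once the longest common prefix of $h(u)$ and $h(v)$ is deleted, exactly one of the remaining words $U,V$ begins with $b$. Both are $\theta'$-legal. If both are nonempty, then the turn between them is nondegenerate and contains $b$, so it is not $\{a,c\}$. In all cases $[h(\bar uv)]=\bar UV$ is $\theta'$-legal.
\end{proof}

\begin{cor}\label{C:NP}
Suppose that $\mathfrak t$ contains $\mathfrak p$. Then for every reduced path $\rho$, the path $[g^m(\rho)]$ is legal for all large $m$. If moreover $M(g)>0$, then $g$ has no periodic Nielsen paths.
\end{cor}

\begin{proof}
Let $\alpha,\beta$ be legal paths starting at the vertex, and complete their last edges to get legal words $u,v$. If one of $g(\alpha),g(\beta)$ is an initial segment of the other, then $[g(\bar\alpha\beta)]$ is, up to orientation, a subpath of the longer one. If not, it is a subpath of $[g(\bar uv)]$. Either way it is legal.

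Now let $\rho$ have $k\ge1$ illegal turns, so that it consists of $k+1$ legal pieces. The image of the first two pieces reduces to one legal path. So $[g(\rho)]$ consists of at most $k$ legal pieces, and has fewer than $k$ illegal turns. The first assertion follows.

In particular, a periodic Nielsen path $\rho$ must be legal, so $g^m(\rho)=[g^m(\rho)]=\rho$ for some $m\ge1$. This is impossible if $M(g)>0$, since $g$ then multiplies the length of every path by at least $r$.
\end{proof}

\subsection{Periodic subgroups}

\begin{prop}\label{P:index}
Suppose that $\mathfrak t$ contains $\mathfrak p$ and $\mathfrak s$. If $H\le F_r$ is a nontrivial finitely generated subgroup whose conjugacy class is $\phi$-periodic, then $H$ has finite index.
\end{prop}

\begin{proof}
After repeating $\mathfrak t$ several times, we may assume that $\Phi(H)=\bar zHz$ for some $z\in F_r$. Let $X$ be the covering of $R_r$ corresponding to $H$. Its vertices are the right cosets of $H$, and the edge labelled $d$ at a vertex $p$ ends at $pd$. The formula $\sigma(Hw)=z\Phi(Hw)=Hz\Phi(w)$ defines a permutation $\sigma$ of the vertices, with $\sigma(pw)=\sigma(p)\Phi(w)$. So $g$ has a lift $\hat g\colon X\to X$ which sends the edge labelled $d$ at $p$ to the path labelled $g(d)$ at $\sigma(p)$.

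Take $1\ne w\in H$. By Corollary~\ref{C:NP}, the word $[g^m(w^2)]$ is legal for some $m$. It contains $\gamma\gamma$, where $\gamma$ is the cyclic reduction of $[g^m(w)]$. Hence $g^k(\gamma)$ is cyclically reduced for all $k\ge0$. Since $\gamma$ is conjugate into $H$, it labels a closed path $\hat\gamma$ in $X$. The closed paths $\hat g^k(\hat\gamma)$ are cyclically reduced, so they lie in the core of $X$, which is finite because $H$ is finitely generated. Their union is thus a finite subgraph $Y$ with $\hat g(Y)\subseteq Y$.

For a letter $d$, let $V_d$ be the set of initial vertices of the oriented edges of $Y$ labelled $d$. Then $V_{\bar d}=V_d\,d$, and
\[
\sigma(V_e)\,u\subseteq V_d\qquad\text{whenever $e$ is a letter and $g(e)$ begins with $ud$.} \tag{$\ddag$}
\]
The left side of $(\ddag)$ has $\#V_e$ elements. As $M(g)>0$ by Proposition~\ref{P:complete}, all the sets $V_d$ have the same size, and so $(\ddag)$ is always an equality.

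If $\{d,d'\}$ is an edge of $Wh_L(g)$, then some $g(e)$ begins with a word of the form $u\,\bar d\,d'$, and therefore
\[
V_{d'}=\sigma(V_e)\,u\,\bar d=V_{\bar d}\,\bar d=V_d .
\]
Since $Wh_L(g)$ is connected, all the $V_d$ equal one finite nonempty set $V$, and $Vd=V$ for every letter $d$. But $F_r$ acts transitively on the cosets of $H$, so $V$ contains all of them.
\end{proof}

We can now prove the deterministic statement behind Theorem~\ref{T:A}.

\begin{thm}\label{T:tech}
If the cyclically admissible sequence $\mathfrak t$ contains $\mathfrak p$ and $\mathfrak s$, then $\phi$ has property $(\mathcal G)$.
\end{thm}

\begin{proof}
By Corollary~\ref{C:tt}, Proposition~\ref{P:complete} and Corollary~\ref{C:NP}, $g$ is a train track representative of $\phi$ with exactly one nondegenerate illegal turn and no periodic Nielsen paths, and $\mathcal{SW}(g)$ is the complete graph on the $2r-1$ vertices $\mathcal P$. Proper free factors and cyclic subgroups have infinite index in $F_r$. So, by Proposition~\ref{P:index}, $\phi$ is fully irreducible and atoroidal, and hence nongeometric.

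Proposition~\ref{P:HM} now shows that $\mathcal{IW}(\phi)$ is the complete graph on $2r-1$ vertices. Thus the index list is $\{\frac32-r\}$ and $\gind(T_\phi)=2r-3$, so $\phi$ is ageometric. A complete graph has no cut vertex, so the axis bundle is a single axis by Theorem~\ref{T:MP}.
\end{proof}

\section{The random walk}

\begin{lem}\label{L:chain}
Every element of $S$ has $4r-6$ admissible successors and $4r-6$ admissible predecessors. The Markov chain defining $\mathcal W$ is irreducible and aperiodic, and the uniform distribution on $S$ is stationary.
\end{lem}

\begin{proof}
Condition $(\dag)$ says that $\{x',y'\}=\{x,d\}$ with $d\ne\bar y$. Given $(x,y)$, there are $2r-3$ choices of $d\notin\{x,\bar x,\bar y\}$ and two ways to order $\{x,d\}$. Given $(x',y')$, there are two choices of $x$, each determining $d$, and then $2r-3$ choices of $y\notin\{x,\bar x,\bar d\}$. So the transition matrix is doubly stochastic, and the uniform distribution is stationary.

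Let $S_x$ be the set of states of the form $[x\mapsto yx]$. From $[x\mapsto yx]$ one reaches in one step every state of $S_x$ except $[x\mapsto\bar yx]$. Since $r\ge3$, one reaches that state in two steps. If $x'\ne x^{\pm1}$, then the admissible pair $([x\mapsto x'x],[x'\mapsto xx'])$ leads from $S_x$ to $S_{x'}$, and from there one likewise reaches $S_{\bar x}$. Hence the chain is irreducible. It is aperiodic because every pair $(\theta,\theta)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
A finite irreducible aperiodic Markov chain converges to its stationary distribution from every initial state~\cite[Theorem 4.2]{Sen81}. So, conditionally on $\theta_1$, the distribution of $\theta_n$ tends to the uniform one. The event $E_n$ says that $\theta_n$ is one of the $4r-6$ admissible predecessors of $\theta_1$. Therefore
\[
\lim_{n\to\infty}\Pr(E_n)=\frac{4r-6}{4r(r-1)}=\frac{2r-3}{2r(r-1)}.
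\]

Let $N$ be the least $n$ for which $\theta_1,\dots,\theta_n$ contains both $\mathfrak p$ and $\mathfrak s$. By irreducibility, there is an $\ell$ such that every state has an admissible continuation of length $\ell$ containing both blocks. The Markov property then gives
\[
\Pr(N>k\ell+1)\le\bigl(1-(4r-6)^{-\ell}\bigr)^k\qquad\text{for all }k\ge1,
\]
so $N$ is almost surely finite. By Theorem~\ref{T:tech}, if $n\ge N$ and $E_n$ occurs, then $B_n$ occurs. This proves (3). It also shows that $\Pr(E_n\setminus B_n)\le\Pr(N>n)\to0$. Since $\Pr(E_n)$ has the positive limit computed above, (1) and (2) follow.
\end{proof}

\end{document}
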